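# Exact Distribution and MGF of AoI in Multi-hop FCFS Status Update Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a status update system in which updates reach the destination through $N$ first-come-first-served (FCFS) nodes in tandem. The nodes have unlimited buffers and exponential service times with arbitrary rates. Exact results on the *Age of Information (AoI)* in this network have been limited to two hops under Poisson sampling and to one hop under periodic sampling. We determine the distribution of AoI for every $N$. Specifically, we solve the stochastic hybrid systems (SHS) equations of the network for arbitrary sampling times, and show that the $N$-hop distribution is a determinant of single-hop distributions. This gives closed-form expressions for the distribution, the moment generating function (MGF) and the moments of AoI under periodic sampling and under Poisson sampling. It also gives an explicit series for any number of Poisson sources sharing the path. The periodic result includes the stationary delay and joint queue length distributions of exponential queues in series with deterministic input. For identical nodes and Poisson sampling, we prove that the optimal update rate is of order $N^{-1/2}$, and we find the minimum average AoI up to $o(\sqrt N)$.

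## I. Introduction

A sensor reading seldom reaches its user in one transmission. It is forwarded by gateways, relays and routers, most of which serve packets in FCFS order. The timeliness of such a flow is measured by AoI, the time since the generation of the newest delivered update. The authors of [1] computed the average AoI of the M/M/1 and D/M/1 queues and used it to decide how often a source should sample.

Extending these two results to a path of arbitrary length has remained an open problem. AoI depends jointly on the delay of a packet and on its distance from the previous packet, and this dependence is carried through every hop. Under Poisson sampling, the product form of the network does not describe it. Under periodic sampling there is no product form, and even the delay has been studied through bounds and simulation. This paper solves both cases.

### A. Related Work

For a single FCFS node, the distribution of AoI was derived in [2], and multiple Poisson sources were treated in [3], [4]. The SHS approach was developed for AoI in [5], [6], and it gives the AoI distribution in a line of preemptive servers without buffers [6].

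Abd-Elmagid and Dhillon [7] used SHS to obtain closed-form MGFs for a server whose operation is gated by a second queue, namely an energy battery. They write the SHS equations on the joint discrete state and add them so that the interior transitions cancel. Only a boundary term, coming from the empty battery, then has to be evaluated. Similarly, in a tandem, every server is gated by the node before it.

For FCFS tandems with Poisson sampling and $N=2$, the average AoI is known [8], [9], and so is the distribution of peak AoI [10]. An expression for the average AoI with arbitrary $N$ was proposed in [11], but it is not exact (see Remark 5). The authors of [12] describe the tandem of several queues as analytically unsolved, and give bounds and simulations. Bounds and approximations with cross traffic appear in [13]. For periodic sampling, the authors of [14] posed the problem of minimizing the AoI violation probability over two or more FCFS hops. They worked with upper bounds, including when service is exponential. The end-to-end delay under non-Poisson input was bounded in [15], and exponential queues in series with deterministic input are a standard simulation benchmark [16]. Table I summarizes the exact results known to us.

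**Table I. Exact AoI results for FCFS exponential nodes in tandem.**

| Sampling | Prior work | This paper, for every $N$ |
|---|---|---|
| Periodic | $N=1$ [1], [2] | Distribution, MGF and moments |
| Poisson, one source | $N=1$ [1], [2]; average and peak AoI for $N=2$ [8]–[10] | Distribution, MGF and moments |
| Poisson, several sources | $N=1$ [3], [4] | Distribution, as an explicit series |

We borrow from the theory of exclusion processes. The use of a determinant to enforce blocking conditions is due to Schütz [17]. It was extended to unequal rates in [18] and applied to series Jackson networks in [19]. Deterministic input corresponds to a moving wall. Asymptotics for that model were obtained in [20], and a Fredholm determinant formula of Rahman is reproduced in [21, Theorem 3.10]. The closest stationary result is that of FitzGerald and Warren [22], who solved the Brownian heavy-traffic analogue of the periodic system. The limiting argument that we use for Poisson input is modeled on that of Baik and Rains [23]. Theorem 1 belongs to this family of formulas. Its particular feature is that the determinant is finite and its rows are single-hop distributions, so that it passes directly to the steady state.

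### B. Contributions

*A reduction from $N$ hops to one hop.* For arbitrary sampling times, we express the joint distribution of the ages at all nodes as an $N\times N$ determinant. Its $i$-th row involves only node $i$ operating alone (Theorem 1).

*The exact solution for periodic sampling.* We derive the distributions of delay and AoI, the MGF of AoI, and the joint distribution of the ages at all nodes (Theorem 2). For exponential service, this gives exactly the violation probability that is bounded in [14].

*The exact solution for Poisson sampling.* We derive the AoI distribution for any number of sources (Theorem 3). For one source it reduces to a two-term formula (Theorem 4). This settles the problem left open in [8], [12].

*Design rules for long paths.* For identical nodes and Poisson sampling at a fixed load, the average AoI approaches the average delay exponentially fast in $N$. The optimal rate is of order $N^{-1/2}$ (Corollary 4).

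### C. Organization

Section II describes the model, and Section III derives its SHS equations. Sections IV, V and VI treat arbitrary, periodic and Poisson sampling, respectively. Section VII gives numerical values, and Section VIII closes the paper. The longer proofs are in the Appendix.

## II. System Model

### A. Network Model

Updates pass through nodes $1,\dots,N$ in this order. Each node is an FCFS single-server queue with an unlimited buffer. Service times are independent, and they are exponential with rate $\mu_j$ at node $j$. Equivalently, node $j$ has an independent Poisson clock of rate $\mu_j$, and it forwards its first packet, if it has one, whenever the clock rings.

Packets carry consecutive integer labels in order of generation. Packet $n$ is generated at time $a_n$, where $0\le a_1\le a_2\le\cdots$. Packets with $n\le0$ belong to the past, and $Q_j$ of them are at node $j$ at time $0$. Let $q_0(t)$ be the number of packets $n\geq1$ with $a_n\le t$, which may be infinite. Let $q_j(t)$ be the label of the last packet that has left node $j$. Then $q_0\ge q_1\ge\dots\ge q_N$ and $q_j(0)=-(Q_1+\dots+Q_j)$.

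**Definition 1.** The AoI at the output of node $j$ is $\Delta_j(t)=t-a_{q_j(t)}$, and the AoI at the destination is $\Delta(t)=\Delta_N(t)$. The steady-state AoI $\Delta$ has the distribution
$$\mathbb P(\Delta\le x)=\lim_{L\to\infty}\frac1L\int_0^L\mathbb P(\Delta(t)\le x)\,dt,$$
and its MGF is $M(s)=\mathbb E[e^{s\Delta}]$.

### B. Sampling Processes Considered in this Paper

- *Arbitrary sampling:* The generation times are any sequence that is independent of the network.
- *Periodic sampling:* We have $a_n=nd$ with $\mu_jd>1$ for all $j$, and the network starts empty.
- *Poisson sampling:* Independent Poisson sources with total rate $\lambda<\min_j\mu_j$ share the whole path, and the network is stationary. The source of interest has rate $p\lambda$, where $0<p\le1$. Its AoI counts only its own packets.

## III. Problem Statement and Solution Approach

### A. Problem Statement

We seek the distribution of $\Delta$ as an explicit function of $N$, the service rates and the sampling rate. Write
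$$V(z_1,\dots,z_N)=\det[z_i^{\,j-1}]_{i,j=1}^N=\prod_{i<j}(z_j-z_i).$$
Formulas with $V$ or differences of rates in a denominator are stated for distinct rates. Remark 1 covers repeated rates.

### B. The SHS Equations and Their Boundary Terms

The discrete state of the SHS is $\mathbf q=(q_1,\dots,q_N)$, and the continuous state is the vector of ages, which grow at unit rate. Transition $j$ has rate $\mu_j$. It replaces $q_j$ by $\min(q_j+1,q_{j-1})$ and resets $\Delta_j$ accordingly.

The test functions in [6], [7] are exponentials of the ages multiplied by indicators of single states. Here the discrete state and the sampling times determine the ages, so cumulative indicators are more convenient. On $\mathcal W=\{\mathbf n\in\mathbb Z^N:n_1\ge\dots\ge n_N\}$, define
$$G(\mathbf n,t)=\mathbb P\big(q_j(t)\ge n_j\text{ for all }j\big).$$
Put $t_m=a_m$ for $m\ge1$ and $t_m=0$ for $m\le0$. Let $\mathbf e_j$ be the $j$-th unit vector, and set $n_{N+1}=-\infty$.

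**Proposition 1.** *Fix the sampling times and $\mathbf n\in\mathcal W$. The function $G(\mathbf n,\cdot)$ is continuous, and it vanishes on $[0,t_{n_1}]$ if $n_1\ge1$. For $t>t_{n_1}$,*
$$\partial_tG(\mathbf n,t)=\sum_{j:\,n_j>n_{j+1}}\mu_j\big[G(\mathbf n-\mathbf e_j,t)-G(\mathbf n,t)\big].\tag{1}$$

*Proof:* Given in Appendix A. ∎

If the sum ran over all $j$, then (1) would describe independent nodes. The whole interaction therefore lies in the terms that are missing on the boundaries $n_j=n_{j+1}$. We look for a linear combination that isolates the effect of the boundary. A plain sum suffices in [7]. Here there are $N-1$ boundaries, and an alternating sum over permutations makes all of their terms vanish.

## IV. The Analysis of Arbitrary Sampling

Let $u_i(m,t)$ be the probability that packet $m$ has left by time $t$ when node $i$ *alone* is fed by the same sampling times. Define the shift $(Bu)(m,t)=u(m-1,t)$ and the polynomials
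$$P_1(z)=1,\qquad P_j(z)=\prod_{k<j}(z-\mu_k).$$

**Theorem 1.** *Fix the sampling times and $0\le\alpha<\min_j\mu_j$. Suppose that the $Q_j$ are independent with $\mathbb P(Q_j\ge k)=(\alpha/\mu_j)^k$, both in the network and in the single-hop systems. (The case $\alpha=0$ is the empty start.) Then, for $\mathbf n\in\mathcal W$ and $t\ge0$,*
$$G(\mathbf n,t)=\frac1{V(\boldsymbol\mu)}\det\Big[(\mu_j/\mu_i)^{n_j}\big(P_j(\mu_iB)u_i\big)(n_j,t)\Big]_{i,j=1}^N.\tag{2}$$
*In particular, for every integer $n$,*
$$\mathbb P(q_N(t)\ge n)=\frac{\det\big[\mu_i^{\,j-1}u_i(n-j+1,t)\big]_{i,j=1}^N}{V(\boldsymbol\mu)}.\tag{3}$$

*Proof:* Given in Appendix B. ∎

**Corollary 1.** *Let the network start empty, and let the sampling times be independent of it with $a_m\to\infty$. For $0\le x<t$, the probability $\mathbb P(\Delta(t)\le x)$ is the expectation, over the sampling times, of (3) with $n=\min\{m\geq 1:a_m\ge t-x\}$.*

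*Proof:* Packets are delivered in order, so $\Delta(t)\le x$ if and only if $q_N(t)\ge n$. Now condition on the sampling times. ∎

**Remark 1.** The right side of (3) has the form $\det[f_j(\mu_i)]/V(\boldsymbol\mu)$ with analytic functions $f_j$. Such a ratio extends continuously to repeated rates, and for a common rate $\mu$ it equals
$$\det\big[f_j^{(i-1)}(\mu)/(i-1)!\big]_{i,j=1}^N.$$
Probabilities at a fixed time are continuous in the rates, as one sees by coupling the clocks and the initial contents. Hence (3), and its consequences in Section VI, hold for repeated rates by continuity. Appendix C gives the argument for the periodic steady state.

**Remark 2.** Expression (3) is symmetric in the rates. This agrees with Weber's theorem [24] that exponential servers in series can be interchanged without affecting the output.

## V. The MGF Analysis of Periodic Sampling

Let $w_i$ be the unique solution in $(0,1/d)$ of
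$$w_ie^{-w_id}=\mu_ie^{-\mu_id},\qquad\text{and put }\ \theta_i=\mu_i-w_i.$$
For $A\subseteq\{1,\dots,N\}$, let $\mathbf z^A$ be obtained from $\boldsymbol\mu$ by replacing $\mu_i$ with $w_i$ for every $i\in A$. Define
$$c_A=V(\mathbf z^A)/V(\boldsymbol\mu),\qquad \theta_A=\sum_{i\in A}\theta_i.$$

**Theorem 2.** *Under periodic sampling, the end-to-end delay converges in distribution to a random variable $T_d$ with*
$$\mathbb P(T_d\le x)=\frac{\det\big[\mu_i^{\,j-1}-w_i^{\,j-1}e^{-\theta_ix}\big]_{i,j=1}^N}{V(\boldsymbol\mu)},\qquad x\ge0.\tag{4}$$
*The AoI $\Delta$ is distributed as $T_d+dU$, where $U$ is uniform on $[0,1]$ and independent of $T_d$. For $s<\min_i\theta_i$,*
$$M(s)=\frac{e^{sd}-1}{sd}\sum_{A\ne\emptyset}(-1)^{|A|+1}\frac{c_A\theta_A}{\theta_A-s}.\tag{5}$$
*Moreover, for $0\le r<d$ and integers $0\le m_1\le\dots\le m_N$,*
$$\lim_{K\to\infty}\mathbb P\big(\Delta_j(Kd+r)\le r+m_jd\ \ \forall j\big)=\frac{\det\Big[\mu_j^{-m_j}\big(\mu_i^{m_j}P_j(\mu_i)-e^{-\theta_ir}w_i^{m_j}P_j(w_i)\big)\Big]_{i,j=1}^N}{V(\boldsymbol\mu)}.\tag{6}$$

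*Proof:* Given in Appendix C. ∎

The event in (6) says that nodes $1,\dots,j$ together hold at most $m_j$ packets, for every $j$. Thus (6) is also the joint queue length distribution. Although (5) has $2^N-1$ terms, each value of (4) requires only one $N\times N$ determinant.

**Corollary 2.** *For $k\geq1$,*
$$\mathbb E[T_d^k]=k!\sum_{A\ne\emptyset}(-1)^{|A|+1}c_A\theta_A^{-k}.$$
*The first two moments of AoI are $\mathbb E[T_d]+d/2$ and $\mathbb E[T_d^2]+d\,\mathbb E[T_d]+d^2/3$.*

*Proof:* The sum in (5) is the MGF of $T_d$. Differentiate it at $s=0$. ∎

**Remark 3.** For $N=1$, we recover the D/M/1 average AoI $d/2+1/\theta_1$ of [1]. For $N=2$, we obtain
$$\mathbb E[\Delta]=\frac d2+\frac1{\theta_1}+\frac1{\theta_2}+\frac{w_1-w_2}{(\mu_2-\mu_1)(\theta_1+\theta_2)}.$$
The last term is the correction to treating the two hops as separate D/M/1 queues.

**Remark 4.** Corollary 2 also gives the smallest average *peak* AoI that is achievable by stationary sampling without feedback. The argument is the standard one that determinism minimizes delay [25], [26]. The stationary delay of packet $0$ is $\sup_{k\ge0}[L_k-(a_0-a_{-k})]$, where $L_k$ depends only on the service times. If the mean sampling interval is $d$, Jensen's inequality shows that the mean delay is at least $\mathbb E[T_d]$. The peak AoI is a sampling interval plus a delay, so its smallest possible mean is $\inf_d\,(d+\mathbb E[T_d])$.

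## VI. The MGF Analysis of Poisson Sampling

### A. Multiple Sources

Put $\mu_0=\lambda$ and $\rho_i=\lambda/\mu_i$. Let $\Pi(y)$ denote a Poisson random variable with mean $y$, and define
$$v_0(m,x)=\mathbb E\big[(\Pi(\lambda x)-m+1)^+\big],\qquad v_i(m,x)=\mathbb E\Big[\big(1-\rho_i^{\,\Pi(\mu_ix)-m+1}\big)^+\Big]\quad(i\geq1),$$
$$K_n(x)=\frac{\det\big[\mu_i^{\,j}\,v_i(n-j,x)\big]_{i,j=0}^N}{V(\mu_0,\mu_1,\dots,\mu_N)}.\tag{7}$$

**Theorem 3.** *The AoI of the source of interest satisfies*
$$\mathbb P(\Delta\le x)=\sum_{n\ge1}p(1-p)^{n-1}\big[K_n(x)-K_{n+1}(x)\big].\tag{8}$$
*The terms are nonnegative, and those with $n>m$ sum to at most $(1-p)^m\,\mathbb P(\Pi(\lambda x)>m)$.*

*Proof:* Given in Appendix D. ∎

### B. A Single Source

For $p=1$, only the first term of (8) remains, and the determinants can be evaluated. Put $\nu_i=\mu_i-\lambda$, and let $X,S,T$ be *independent* random variables defined as follows:

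- $X$ is exponential with rate $\lambda$.
- $S$ is a sum of independent exponentials with rates $\mu_1,\dots,\mu_N$.
- $T$ is a sum of independent exponentials with rates $\nu_1,\dots,\nu_N$.

These have the distributions of a sampling interval, the total service time and the stationary delay, respectively. Further, define
$$\pi_0=\prod_i\frac{\nu_i}{\mu_i},\qquad \tau=\sum_i\frac1{\nu_i},\qquad h_i=\prod_{k\ne i}\frac{\mu_k}{\mu_k-\mu_i},\qquad \gamma_i=\frac{\lambda+\mu_i}{\nu_i}-\lambda\tau,$$
where all indices range over $1,\dots,N$.

**Theorem 4.** *For a single Poisson source, any $N$ and any service rates exceeding $\lambda$,*
$$\mathbb P(\Delta\le x)=\mathbb P(T\le x)\,\mathbb P(X+S\le x)+\lambda\,\mathbb P(S>x)\,\mathbb E[(x-T)^+].\tag{9}$$
*For distinct rates and $s<\min(\lambda,\nu_1,\dots,\nu_N)$,*
$$\begin{aligned}M(s)=1+s\Bigg\{&\frac1{\pi_0(\lambda-s)}+\sum_ih_i\left[\frac{\pi_0\mu_i}{\nu_i(\nu_i-s)}-\frac{\gamma_i}{\mu_i-s}-\frac{\lambda}{(\mu_i-s)^2}\right]\\&-\lambda^2\pi_0\sum_{i<j}\frac{h_ih_j\,(\nu_i^{-1}-\nu_j^{-1})^2}{\mu_i+\mu_j-\lambda-s}\Bigg\}.\end{aligned}\tag{10}$$

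*Proof:* Given in Appendix E. ∎

All moments follow by differentiating (10). The first one has a shorter form.

**Corollary 3.** *With $Y=S-T$,*
$$\mathbb E[\Delta]=\sum_{i=1}^N\frac1{\mu_i-\lambda}+\mathbb E\Big[\Big(\frac2\lambda+Y-\frac\lambda2Y^2\Big)\mathbf 1\{Y>0\}\Big].\tag{11}$$
*If all rates equal $\mu$ and $\rho=\lambda/\mu$, then*
$$\mathbb E[\Delta]=\frac N{\mu-\lambda}+\frac1\mu\sum_{k=0}^{N-1}\binom{N-1+k}{k}\frac{(1-\rho)^N}{(2-\rho)^{N+k}}\left[\frac2\rho+N-k-\frac\rho2(N-k)(N-k+1)\right].\tag{12}$$

**Corollary 4.** *Suppose that all rates equal $\mu$. Then*
$$\Big|\mathbb E[\Delta]-\frac N{\mu-\lambda}\Big|\le\frac4\lambda\left(\frac{4(1-\rho)}{(2-\rho)^2}\right)^N.\tag{13}$$
*Let $Z_c$ be Gaussian with mean $-c$ and variance $2$, and put*
$$\psi(c)=c+\mathbb E\big[(2/c+Z_c-cZ_c^2/2)\,\mathbf 1\{Z_c>0\}\big].$$
*Then $\psi$ attains a minimum $\kappa>0$ on $(0,\infty)$. As $N\to\infty$,*
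$$\min_\lambda\mathbb E[\Delta]=\frac{N+\kappa\sqrt N+o(\sqrt N)}{\mu}.\tag{14}$$
*If $\lambda_N$ is an optimal rate, then $\sqrt N\lambda_N/\mu$ stays in a compact subset of $(0,\infty)$, and all its limit points minimize $\psi$.*

*Proof:* Both corollaries are proved in Appendix F. ∎

**Remark 5.** For $N=1$, (12) becomes $\mu^{-1}[1+1/\rho+\rho^2/(1-\rho)]$, as in [1]. For $N=2$, (11) gives the two-hop average of [8], [9],
$$\frac1\lambda+\sum_{i=1}^2\Big(\frac1{\mu_i}+\frac{\rho_i^2}{\mu_i-\lambda}\Big)+\frac{\lambda^2}{\mu_1\mu_2(\mu_1+\mu_2-\lambda)}.$$
For identical nodes, the expression in [11, Eq. (12)] equals $N/(\mu-\lambda)-N\rho/\mu+1/\lambda$. By (13), it underestimates the average AoI by $N\rho/\mu-1/\lambda+o(1)$ as $N\to\infty$.

**Remark 6.** At the optimal Poisson rate, the path holds $N\rho/(1-\rho)=\Theta(\sqrt N)$ packets on average. An age-optimal source therefore leaves almost all nodes of a long path idle.

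## VII. Numerical Results

The values in this section are evaluations of the formulas above, and no simulation is involved. Table II uses one update per unit time and $\mu_j=5/3$, so that every node has load $0.6$.

**Table II. Average AoI at load 0.6.**

| $N$ | Periodic (Corollary 2) | Poisson (Corollary 3) | Expression of [11] |
|---|---|---|---|
| 1 | 1.388 | 2.140 | 2.140 |
| 2 | 2.485 | 3.434 | 3.280 |
| 3 | 3.696 | 4.804 | 4.420 |

The periodic column corresponds to the first three stations of the deterministic-input benchmark in [16]. Their mean waiting times are $0.288$, $0.497$ and $0.611$.

The error of [11] grows with the path length. For $\mu=1$, $\rho=1/2$ and $N=10$, it gives $17$, whereas (12) gives $20.23$. Finally, numerical minimization of $\psi$ gives $\kappa\approx1.54$ at $c\approx1.04$.

## VIII. Conclusion

This paper determined the distribution of AoI over any number of FCFS exponential nodes in tandem. We solved the SHS equations of the network by a determinant of single-hop distributions. This produced closed forms for periodic and Poisson sampling, and an explicit series for several Poisson sources. It also showed that the optimal Poisson rate decays as $N^{-1/2}$.

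The analysis relies on exponential service and on all packets following the same path. Cross traffic that joins or leaves at intermediate nodes is not covered. For general renewal sampling, Corollary 1 is exact but is not a closed form. We also leave open whether periodic sampling minimizes the average AoI, as it does the average peak AoI.

## Appendix

### A. Proof of Proposition 1

If $n_1\ge1$ and $t<a_{n_1}$, then $q_1(t)\le q_0(t)<n_1$, so $G(\mathbf n,t)=0$. Almost surely no clock rings at a given time. Hence $G(\mathbf n,\cdot)$ is continuous, and for $n_1\ge1$ it also vanishes at $t=a_{n_1}$.

Let $t>t_{n_1}$, so that $q_0(t)\ge n_1$. Let $\mathbf q'$ be the state after a ring of clock $j$. Then $\mathbf q'\ge\mathbf n$ if and only if $\mathbf q\ge\mathbf n-\mathbf e_j$ and $q_{j-1}\ge n_j$. The second condition is redundant. For $j=1$, it is $q_0\ge n_1$. For $j\ge2$, it follows from $q_{j-1}\ge n_{j-1}\ge n_j$. Therefore
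$$\mathbf 1\{\mathbf q'\ge\mathbf n\}=\mathbf 1\{\mathbf q\ge\mathbf n-\mathbf e_j\}.$$
If $n_j=n_{j+1}$, the right side equals $\mathbf 1\{\mathbf q\ge\mathbf n\}$, because $q_j\ge q_{j+1}$. The generation of a packet does not change $\mathbf q$. Dynkin's formula for the bounded test function $\mathbf 1\{\mathbf q\ge\mathbf n\}$ now gives (1). ∎

### B. Proof of Theorem 1

Denote the right side of (2) by $D(\mathbf n,t)$. It is defined for all $\mathbf n\in\mathbb Z^N$ and is continuous in $t$.

*Step 1: The interior equation.* Put $\phi_i(m,t)=\mu_i^{-m}e^{\mu_it}u_i(m,t)$. Proposition 1 with one node gives $\partial_tu_i=\mu_i(Bu_i-u_i)$ for $t>t_m$. Equivalently, $\partial_t\phi_i=B\phi_i$. Also, $B^k\phi_i=\mu_i^{-m}e^{\mu_it}(\mu_iB)^ku_i$. Thus $D=CH$, where
$$C(\mathbf n,t)=\frac{\prod_j\mu_j^{n_j}e^{-\mu_jt}}{V(\boldsymbol\mu)},\qquad H(\mathbf n,t)=\det\big[(P_j(B)\phi_i)(n_j,t)\big].$$

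Let $\mathbf n\in\mathcal W$ and $t>t_{n_1}$. Every label that occurs in $H$ is at most $n_1$. Differentiating column by column therefore gives $\partial_tH(\mathbf n,t)=\sum_jH(\mathbf n-\mathbf e_j,t)$. Consequently,
$$\partial_tD(\mathbf n,t)=\sum_{j=1}^NC(\mathbf n,t)\big[H(\mathbf n-\mathbf e_j,t)-\mu_jH(\mathbf n,t)\big]=\sum_{j=1}^N\mu_j\big[D(\mathbf n-\mathbf e_j,t)-D(\mathbf n,t)\big].\tag{15}$$

*Step 2: The boundary terms.* For $j<N$, the difference $H(\mathbf n-\mathbf e_j,t)-\mu_jH(\mathbf n,t)$ is the determinant $H$ with column $j$ replaced by
$$\big((B-\mu_j)P_j(B)\phi_i\big)(n_j,t)=\big(P_{j+1}(B)\phi_i\big)(n_j,t).$$
If $n_j=n_{j+1}$, this is the same as column $j+1$, so the term vanishes. Hence (15) reduces to (1).

If $n_1\ge1$ and $t\le t_{n_1}$, the first column of $H$ is zero. In that case $D=G=0$.

*Step 3: The initial condition.* Let $\mathbf n\in\mathcal W$ with $n_1\le0$. Put $m_j=-n_j$ and $f_j(z)=z^{m_j+1}P_j(z)$. For $m\ge0$, we have $u_i(-m,0)=1-(\alpha/\mu_i)^{m+1}$. The $(i,j)$ entry of (2) at $t=0$ is therefore
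$$\mu_j^{-m_j}\mu_i^{-1}\big[f_j(\mu_i)-f_j(\alpha)\big].$$
The matrix $\Lambda=[f_j(\mu_i)]$ is lower triangular, with determinant $V(\boldsymbol\mu)\prod_j\mu_j^{m_j+1}\neq0$. Write $\mathbf f=(f_1,\dots,f_N)^{\mathsf T}$, and let $\mathbf 1$ be the all-ones vector. Then
$$D(\mathbf n,0)=\frac{\det(\Lambda-\mathbf 1\mathbf f(\alpha)^{\mathsf T})}{\det\Lambda}=1-\mathbf f(\alpha)^{\mathsf T}\Lambda^{-1}\mathbf 1.\tag{16}$$

On the other hand,
$$G(\mathbf n,0)=\mathbb P(Q_1+\dots+Q_j\le m_j\ \forall j)=:g(\alpha)$$
is a finite sum of products $\prod_l(1-\alpha/\mu_l)(\alpha/\mu_l)^{k_l}$. So $g$ is a polynomial that vanishes at every $\mu_i$.

Split the complementary event according to the first violated index $j$ and the values $Q_l=k_l$ for $l<j$. With $k=\sum_{l<j}k_l\le m_j$, each part has probability
$$(\alpha/\mu_j)^{m_j+1-k}\prod_{l<j}(1-\alpha/\mu_l)(\alpha/\mu_l)^{k_l}.$$
This is $f_j(\alpha)$ times a constant that does not depend on $\alpha$. Hence $1-g=\mathbf f^{\mathsf T}\mathbf b$ for a constant vector $\mathbf b$. The identity holds on an interval, so it holds as an identity of polynomials. Evaluating it at $\mu_1,\dots,\mu_N$ gives $\Lambda\mathbf b=\mathbf 1$. Thus $g(\alpha)$ equals (16).

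*Step 4: Uniqueness.* On $\mathcal W$, the difference $\delta=G-D$ vanishes for $t\le t_{n_1}$ and satisfies (1) afterwards. Variation of constants gives
$$|\delta(\mathbf n,t)|\le\sum_{j:\,n_j>n_{j+1}}\mu_j\int_0^t|\delta(\mathbf n-\mathbf e_j,r)|\,dr,$$
and each $\mathbf n-\mathbf e_j$ in this sum belongs to $\mathcal W$.

Since $0\le u_i\le1$, there is a constant $C_0\geq1$, depending only on the rates, such that $|\delta(\mathbf n,t)|\le C_0^{1+\|\mathbf n\|_1}$. Iterating the inequality $k$ times yields
$$|\delta(\mathbf n,t)|\le C_0^{1+\|\mathbf n\|_1+k}\,\frac{(t\sum_j\mu_j)^k}{k!}.$$
This tends to zero as $k\to\infty$, which proves (2).

Finally, take $\mathbf n=(n,\dots,n)$, for which $G=\mathbb P(q_N(t)\ge n)$. The factors $(\mu_j/\mu_i)^n$ cancel in the determinant. Column operations replace each monic polynomial $P_j(z)$ by $z^{j-1}$, and (3) follows. ∎

### C. Proof of Theorem 2

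We use the classical result for the D/M/1 queue [27, Ch. 6]. If $\mu_id>1$, the sojourn time converges in distribution to an exponential with rate $\mu_i(1-\sigma_i)$, where $\sigma_i\in(0,1)$ solves $\sigma_i=e^{-\mu_id(1-\sigma_i)}$. In our notation, $w_i=\mu_i\sigma_i$, the rate is $\theta_i$, and $e^{-\theta_id}=w_i/\mu_i$. Hence, for every integer $m\ge0$ and real $r\ge0$,
$$\lim_{K\to\infty}u_i(K-m,Kd+r)=1-(w_i/\mu_i)^me^{-\theta_ir}.\tag{17}$$

The delay of packet $K$ is at most $x$ if and only if $q_N(Kd+x)\ge K$. Substituting (17) into (3), with $\alpha=0$, gives (4). The limit is continuous and tends to $1$ as $x\to\infty$, so it is a proper distribution.

For (6), take $n_j=K-m_j$ and $t=Kd+r$ in (2). The factors $(\mu_j/\mu_i)^K$ cancel in the determinant. The operator $\mu_iB$ multiplies the two terms of (17) by $\mu_i$ and $w_i$, respectively. This gives (6).

Next, fix $x\ge0$ and $r\in[0,d)$. Let $y(r)$ be the unique point of $(x-d,x]$ that is congruent to $r$ modulo $d$. The first packet generated at or after time $Kd+r-x$ is generated at $Kd+r-y(r)$. Hence
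$$\lim_{K\to\infty}\mathbb P(\Delta(Kd+r)\le x)=\mathbb P(T_d\le y(r)).$$
Averaging over $r$, with dominated convergence, gives
$$\mathbb P(\Delta\le x)=\frac1d\int_{x-d}^x\mathbb P(T_d\le y)\,dy.$$
This is the distribution of $T_d+dU$. Expanding (4) by linearity in its rows gives
$$\mathbb P(T_d>x)=\sum_{A\ne\emptyset}(-1)^{|A|+1}c_Ae^{-\theta_Ax},$$
and (5) follows.

For repeated rates, write each service time as a unit exponential divided by its rate. All departure times are then nonincreasing in every rate. The system therefore lies between two systems with distinct rates that are arbitrarily close to its own. Since $w_i$ is analytic in $\mu_i>1/d$, the right side of (4) extends continuously as in Remark 1, and this extension is the delay distribution. The same comparison gives the convergence of the moments, of (5) and of (6). ∎

### D. Proof of Theorem 3

By the product form for tandem queues [28, Ch. 2], the stationary contents $Q_1,\dots,Q_N$ are independent with $\mathbb P(Q_j\ge k)=\rho_j^k$. They are also independent of future arrivals. Put $J(x)=q_N(x)$.

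Almost surely, the AoI of the source of interest at time $x$ is at most $x$ if and only if it generated one of the packets $1,\dots,J(x)$. Each new packet belongs to this source with probability $p$, independently of everything else. By stationarity,
$$\mathbb P(\Delta\le x)=\sum_{n\ge1}p(1-p)^{n-1}\,\mathbb P(J(x)\ge n).$$
The remainder bound holds because $J(x)$ is at most the number of arrivals in $(0,x]$. It remains to prove that
$$K_n(x)=\mathbb E[(J(x)-n+1)^+].\tag{18}$$

Place a virtual node of rate $\mu_0=\lambda$ in front of node $1$, and saturate it by taking $a_n=0$ for all $n\ge1$. Its output is a Poisson process of rate $\lambda$, whatever its initial content $Q_0$. Apply Theorem 1 to these $N+1$ nodes with $0<\alpha<\lambda$. Every single-hop system is saturated, so
$$u_i(m,x)=\mathbb P\big(\Pi(\mu_ix)-Q_i\ge m\big)=\mathbb E\Big[\big(1-(\alpha/\mu_i)^{\Pi(\mu_ix)-m+1}\big)^+\Big].\tag{19}$$

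The last delivered label is $J_\alpha(x)-Q_0$. Here $J_\alpha(x)$ is the number of deliveries in $(0,x]$ minus $Q_1+\dots+Q_N$, and it is independent of $Q_0$. Thus (3) reads
$$\Big(1-\frac\alpha\lambda\Big)\sum_{k\ge0}\Big(\frac\alpha\lambda\Big)^k\mathbb P\big(J_\alpha(x)\ge n+k\big)=\frac{\det\big[\mu_i^{\,j}u_i(n-j,x)\big]_{i,j=0}^N}{V(\mu_0,\dots,\mu_N)}.\tag{20}$$

Divide by $1-\alpha/\lambda$ and let $\alpha\uparrow\lambda$. The law of $(Q_1,\dots,Q_N)$ converges in total variation to the stationary law, and $J_\alpha(x)$ is bounded above by a $\Pi(\lambda x)$ variable. By dominated convergence, the left side tends to the right side of (18).

In the determinant, absorb the divisor into row $0$. Then $u_0/(1-\alpha/\lambda)\to v_0$, and $u_i\to v_i$ for $i\ge1$. The limit is (7), which proves (18). ∎

### E. Proof of Theorem 4

By Theorem 3, $\mathbb P(\Delta\le x)=K_1(x)-K_2(x)$. We evaluate the right side of (20) for $n=1,2$, and call it $E_n$. The rates may be assumed distinct, since both sides of (9) are continuous in them. From (19),
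$$u_i(m,x)=1-(\alpha/\mu_i)^{1-m}e^{-(\mu_i-\alpha)x}\qquad(m\le1),$$
$$u_i(2,x)=1-\frac{\mu_i}\alpha e^{-(\mu_i-\alpha)x}+\frac{\mu_i-\alpha}\alpha e^{-\mu_ix}.$$

Let $\mathbf y(z)=(1,z,\dots,z^N)$. For $n=1$, row $i$ of the matrix in (20) is $\mathbf y(\mu_i)-e^{-(\mu_i-\alpha)x}\mathbf y(\alpha)$. For $n=2$, it is $\mathbf y(\mu_i)+\xi_i\mathbf y(\alpha)+\eta_i\mathbf y(0)$, where
$$\xi_i=-\frac{\mu_i}\alpha e^{-(\mu_i-\alpha)x},\qquad \eta_i=\frac{\mu_i-\alpha}\alpha e^{-\mu_ix}.$$

Let $\ell_0,\dots,\ell_N$ be the Lagrange polynomials for the points $\mu_0,\dots,\mu_N$, so that $\mathbf y(z)=\sum_i\ell_i(z)\mathbf y(\mu_i)$. For $z<\lambda$, the function
$$R_z(x)=1-\sum_{i=0}^N\ell_i(z)e^{-(\mu_i-z)x}$$
is the distribution function of a sum of independent exponentials with rates $\mu_0-z,\dots,\mu_N-z$. Denote its density by $r_z$.

After the Vandermonde matrix is factored out, the two matrices are perturbations of the identity of rank at most one and two, respectively. The identity $\det(I+UW)=\det(I+WU)$ gives $E_1=R_\alpha$ and
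$$\begin{aligned}E_2&=\det\begin{bmatrix}1+\sum_i\ell_i(\alpha)\xi_i&\sum_i\ell_i(\alpha)\eta_i\\ \sum_i\ell_i(0)\xi_i&1+\sum_i\ell_i(0)\eta_i\end{bmatrix}=\det\begin{bmatrix}R_\alpha-r_\alpha/\alpha&e^{-\alpha x}r_\alpha/\alpha\\-e^{\alpha x}r_0/\alpha&R_0+r_0/\alpha\end{bmatrix}\\&=R_\alpha R_0+\frac{R_\alpha r_0-r_\alpha R_0}{\alpha}.\end{aligned}$$

Let $T^{(\alpha)}$ be the sum of the exponentials with rates $\mu_i-\alpha$ for $i\ge1$. Then
$$r_\alpha(x)=(\lambda-\alpha)\,\mathbb E\big[e^{-(\lambda-\alpha)(x-T^{(\alpha)})}\mathbf 1\{T^{(\alpha)}\le x\}\big].$$
Write $F(x)=\mathbb P(T\le x)$ and $\Phi(x)=\mathbb E[(x-T)^+]=\int_0^xF$. As $\alpha\uparrow\lambda$, we get $r_\alpha/(1-\alpha/\lambda)\to\lambda F$ and, by bounded convergence, $R_\alpha/(1-\alpha/\lambda)\to\lambda\Phi$.

Also, $R_0(x)=\mathbb P(X+S\le x)$ and $r_0(x)=\lambda[\mathbb P(S\le x)-R_0(x)]$. Therefore
$$K_1=\lambda\Phi,\qquad K_2=\lambda\Phi R_0+\Phi r_0-FR_0=\lambda\Phi\,\mathbb P(S\le x)-FR_0.$$
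Their difference is (9).

To obtain (10), note that the densities of $T$ and $S$ satisfy $f_T(x)=\pi_0e^{\lambda x}f_S(x)$. It follows that
$$\mathbb P(S>x)=\sum_ih_ie^{-\mu_ix},\qquad \mathbb P(T>x)=\pi_0\sum_i\frac{h_i\mu_i}{\nu_i}e^{-\nu_ix},$$
$$\Phi(x)=x-\tau+\pi_0\sum_i\frac{h_i\mu_i}{\nu_i^2}e^{-\nu_ix},\qquad \mathbb P(X+S>x)=\frac{e^{-\lambda x}}{\pi_0}-\lambda\sum_i\frac{h_i}{\nu_i}e^{-\mu_ix}.$$
Substitution into (9) gives
$$\begin{aligned}\mathbb P(\Delta>x)={}&\frac{e^{-\lambda x}}{\pi_0}+\sum_ih_i\Big[\frac{\pi_0\mu_i}{\nu_i}e^{-\nu_ix}-(\gamma_i+\lambda x)e^{-\mu_ix}\Big]\\&+\lambda\pi_0\sum_{i,j}h_ih_j\frac{\mu_i}{\nu_i}\Big(\frac1{\nu_j}-\frac1{\nu_i}\Big)e^{-(\mu_i+\mu_j-\lambda)x}.\end{aligned}$$
Combine the terms $(i,j)$ and $(j,i)$, using $\mu_i/\nu_i=1+\lambda/\nu_i$. Then $M(s)=1+s\int_0^\infty e^{sx}\,\mathbb P(\Delta>x)\,dx$ yields (10). ∎

### F. Proofs of Corollaries 3 and 4

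Integrating the complement of (9) gives
$$\mathbb E[\Delta]=\mathbb E[\max(T,X+S)]-\frac\lambda2\mathbb E[(Y^+)^2]=\tau+\mathbb E[(X+Y)^+]-\frac\lambda2\mathbb E[(Y^+)^2].$$
The value of $\mathbb E[(X+y)^+]$ is $y+1/\lambda$ for $y\ge0$, and it is $e^{\lambda y}/\lambda$ for $y<0$. The relation between the densities implies
$$e^{\lambda(s-t)}f_S(s)f_T(t)=f_T(s)f_S(t).$$
Hence $\mathbb E[e^{\lambda Y}\mathbf 1\{Y<0\}]=\mathbb P(Y>0)$, and (11) follows.

For identical nodes, run the exponential phases of $S$ and $T$ in parallel. For $0\le k<N$, exactly $k$ phases of $S$ finish before $T$ does with probability
$$\binom{N-1+k}{k}\frac{(1-\rho)^N}{(2-\rho)^{N+k}}.$$
On this event, $Y$ is Erlang with $N-k$ phases of rate $\mu$. Inserting its first two moments into (11) proves (12).

For $y\ge0$, we have $2/\lambda+y+\lambda y^2/2\le(4/\lambda)e^{\lambda y/2}$. Moreover,
$$\mathbb E[e^{\lambda Y/2}]=\left(\frac{4(1-\rho)}{(2-\rho)^2}\right)^N.$$
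Together with (11), these facts prove (13).

For (14), rescale time so that $\mu=1$. Write $\lambda=c/\sqrt N$ and $\psi_N(c)=(\mathbb E[\Delta]-N)/\sqrt N$. The first packet generated after time $0$ needs one sampling interval and $N$ services before it is delivered. Thus $\mathbb P(\Delta\le x)\le\mathbb P(X+S\le x)$, and so $\mathbb E[\Delta]\ge N+1/\lambda$. By (13), we also have $\mathbb E[\Delta]\ge N+N\lambda-4/\lambda$. Hence
$$\psi_N(c)\ge\max(1/c,\ c-4/c).\tag{21}$$

Suppose that $c_N\to c\in(0,\infty)$. The variable $Y$ is a sum of $N$ independent, identically distributed differences with uniformly bounded fourth moments. The mean of $Y/\sqrt N$ tends to $-c$, and its variance tends to $2$. So $Y/\sqrt N$ converges in distribution to $Z_c$, and its fourth moment stays bounded. Since $Z_c$ has no atom at zero, (11) gives $\psi_N(c_N)\to\psi(c)$.

The continuous function $\psi$ inherits the bound (21), so it attains a positive minimum $\kappa$. Taking $c$ to be a minimizer shows that $\limsup_N\min\psi_N\le\kappa$. By (21), the minimizers of $\psi_N$ then stay in a compact subset of $(0,\infty)$. Along any subsequence on which they converge to some $c$, the minimum tends to $\psi(c)\ge\kappa$. This proves (14) and the claim about limit points. ∎

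## References

[1] S. Kaul, R. Yates, and M. Gruteser, "Real-time status: How often should one update?" in *Proc. IEEE INFOCOM*, 2012.

[2] Y. Inoue, H. Masuyama, T. Takine, and T. Tanaka, "A general formula for the stationary distribution of the age of information and its application to single-server queues," *IEEE Trans. Inf. Theory*, 2019.

[3] S. K. Kaul and R. D. Yates, "Timely updates by multiple sources: The M/M/1 queue revisited," arXiv:2002.02817.

[4] Y. Inoue and T. Takine, "Exact analysis of the age of information in the multi-source M/GI/1 queueing system," arXiv:2404.05167.

[5] R. D. Yates and S. K. Kaul, "The age of information: Real-time status updating by multiple sources," *IEEE Trans. Inf. Theory*, 2019.

[6] R. D. Yates, "The age of information in networks: Moments, distributions, and sampling," *IEEE Trans. Inf. Theory*, 2020.

[7] M. A. Abd-Elmagid and H. S. Dhillon, "Closed-form characterization of the MGF of AoI in energy harvesting status update systems," arXiv:2105.07074.

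[8] C. Kam and S. Kompella, "On the age of information for non-preemptive queues in tandem," *Frontiers Commun. Netw.*, 2022.

[9] T. Shreedhar, S. K. Kaul, and R. D. Yates, "ACP+: An age control protocol for the Internet," arXiv:2210.12539.

[10] F. Chiariotti, O. Vikhrova, B. Soret, and P. Popovski, "Peak age of information distribution for edge computing with wireless links," *IEEE Trans. Commun.*, 2021.

[11] I. Koukoutsidis, "Age of information in an overtake-free network of quasi-reversible queues," arXiv:2005.13788.

[12] F. Miguelez, U. Ayesta, J. Doncel, and M. D. Ugarte, "On the age of information in single-server queues with aged updates," arXiv:2506.19648.

[13] F. Chiariotti, O. Vikhrova, B. Soret, and P. Popovski, "Age of information in multihop connections with tributary traffic and no preemption," *IEEE Trans. Commun.*, 2022.

[14] J. P. Champati, H. Al-Zubaidy, and J. Gross, "Statistical guarantee optimization for AoI in single-hop and two-hop FCFS systems with periodic arrivals," arXiv:1910.09949.

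[15] F. Ciucu and S. Mehri, "Poly-exp bounds in tandem queues," arXiv:2304.10162.

[16] S. Suresh and W. Whitt, "The heavy-traffic bottleneck phenomenon in open queueing networks," *Oper. Res. Lett.*, 1990.

[17] G. M. Schütz, "Exact solution of the master equation for the asymmetric exclusion process," *J. Stat. Phys.*, 1997.

[18] A. Rákos and G. M. Schütz, "Bethe ansatz and current distribution for the TASEP with particle-dependent hopping rates," *Markov Process. Related Fields*, 2006.

[19] A. B. Dieker and J. Warren, "Series Jackson networks and noncrossing probabilities," *Math. Oper. Res.*, 2010.

[20] A. Borodin, A. Bufetov, and P. L. Ferrari, "TASEP with a moving wall," arXiv:2111.02530.

[21] C. A. Rodriguez, "Bilinear differential-difference equations and one-point distributions of some KPZ-class models," arXiv:2509.16316.

[22] W. FitzGerald and J. Warren, "Point-to-line last passage percolation and the invariant measure of a system of reflecting Brownian motions," arXiv:1904.03253.

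[23] J. Baik and E. M. Rains, "Limiting distributions for a polynuclear growth model with external sources," *J. Stat. Phys.*, 2000.

[24] R. R. Weber, "The interchangeability of ·/M/1 queues in series," *J. Appl. Probab.*, 1979.

[25] B. Hajek, "The proof of a folk theorem on queuing delay with applications to routing in networks," *J. ACM*, 1983.

[26] R. Talak, S. Karaman, and E. Modiano, "Can determinacy minimize age of information?" arXiv:1810.04371.

[27] L. Kleinrock, *Queueing Systems, Volume I: Theory*. Wiley, 1975.

[28] F. P. Kelly, *Reversibility and Stochastic Networks*. Wiley, 1979.
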